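\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{Nilpotent $\sigma$-compact groups and hypersmooth equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that all Borel actions of a $\sigma$-compact metrizable nilpotent group induce hypersmooth equivalence relations if and only if the group is an increasing union of countably many Borel copies of locally compact Polish groups. Every other such group has an orbit equivalence relation which is not even a countable union of essentially countable ones. The abelian case gives a converse to a theorem of Cotton. The positive direction holds for all increasing unions of locally compact groups of polynomial growth, while the converse fails for a metabelian group.
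\end{abstract}

\maketitle

\section{Introduction}

How much does the structure of a group limit the complexity of its orbit equivalence relations? The best known form of this problem is Weiss's question of whether the Borel actions of a countable amenable group are all hyperfinite. Positive answers were found for finitely generated groups of polynomial growth by Jackson, Kechris, and Louveau \cite{jkl}, for abelian groups by Gao and Jackson \cite{gj}, for locally nilpotent groups by Schneider and Seward \cite{ss}, and for polycyclic groups by Conley, Jackson, Marks, Seward, and Tucker-Drob \cite{cjmst}. A recent account is given in \cite{gmrs}.

For uncountable groups, commutativity alone gives little control. An abelian Polish group can act turbulently \cite{hjorth}, and it can classify countable Borel equivalence relations which are not hyperfinite \cite{allison}. In the other direction, Cotton \cite{cotton} proved that the Borel actions of $\R^{<\omega}\oplus\T^{<\omega}\oplus\Z^{<\omega}$ are all hypersmooth. He deduced that locally compact abelian Polish groups induce only essentially hyperfinite relations, as had been asked by Ding and Gao \cite{dg}. This leaves the problem of finding exactly which groups satisfy the conclusion of his theorem.

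We solve this problem for abelian, and more generally nilpotent, groups which are $\sigma$-compact subgroups of Polish groups. These are the same as the $\sigma$-compact metrizable nilpotent groups. They include Cotton's groups, the $F_\sigma$ ideals on $\mathbb{N}$, and the spaces $\ell^p\subseteq\R^{\mathbb{N}}$.

Call a subgroup of a standard Borel group \emph{LC} if it is the image of a locally compact Polish group under an injective Borel homomorphism. For instance, $\mathbb{Q}$ is LC, and so is a dense line in $\T^2$. Call it \emph{ind-LC} if it is the union of an increasing sequence of LC subgroups. The main result is a trichotomy.

\begin{theorem}\label{main}
Let $G$ be a nilpotent $\sigma$-compact subgroup of a Polish group $P$.
\begin{itemize}
\item[(i)] If $G$ is LC, then every Borel action of $G$ induces an essentially hyperfinite equivalence relation.
\item[(ii)] If $G$ is ind-LC but not LC, then every Borel action of $G$ induces a hypersmooth equivalence relation, and one of these is bireducible with $E_1$.
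\item[(iii)] If $G$ is not ind-LC, then some Borel action of $G$ induces an equivalence relation which is not a countable union of essentially countable Borel equivalence relations. If $G$ is abelian, its translation action on $P$ is an example.
\end{itemize}
In particular, all Borel actions of $G$ are hypersmooth if and only if $G$ is ind-LC.
\end{theorem}

So once circles are replaced by arbitrary compact groups, Cotton's groups account for all of the $\sigma$-compact abelian examples.

\begin{corollary}\label{cor}
A $\sigma$-compact subgroup of an abelian Polish group has only hypersmooth Borel actions if and only if it is a Borel homomorphic image of $\R^{<\omega}\oplus\Z^{<\omega}\oplus\bigoplus_n K_n$ for some compact metrizable abelian groups $K_n$. A $\sigma$-compact linear subspace of a Polish topological vector space has only hypersmooth Borel actions if and only if its dimension is countable.
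\end{corollary}

The upper bounds in Theorem \ref{main} come from a more general result. A locally compact group has \emph{polynomial growth} if, for each compact set $K$, the Haar measure of $K^m$ is bounded by a polynomial in $m$.

\begin{theorem}\label{growth}
If a standard Borel group is the union of an increasing sequence of LC subgroups of polynomial growth, then each of its Borel actions on a standard Borel space induces a hypersmooth equivalence relation.
\end{theorem}

This contains the Borel results of \cite{gj}, \cite{ss}, and \cite{cotton} quoted above. Its proof is short and does not involve stabilizers. It uses Gao and Jackson's idea of keeping the boundaries of successive marker regions in general position, in the dimension-theoretic form developed in \cite{cjmst} and \cite{gmrs}.

Most of the work goes into part (iii) of Theorem \ref{main}, where locally compact groups have to be recovered from a bound on complexity. The closest earlier results are Kechris's determination of the Borel ideals with hypersmooth coset relations \cite{ideals} and Solecki's study of how a coset relation reflects the topologies on a subgroup \cite{solecki}. Our argument combines Hjorth's local orbits \cite{hjorth} with the methods of Gleason and Yamabe for Hilbert's fifth problem (see \cite{tao}). Their theorems assume local compactness, which for us is the conclusion, so we prove what is needed directly.

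Section \ref{markers} proves Theorem \ref{growth}. In Section \ref{category} we use Baire category to obtain compact local orbits from a translation action, and in Section \ref{hilbert} we obtain LC subgroups from these. This settles the abelian case. Section \ref{central} treats central extensions, and Section \ref{proofs} assembles the proofs. Section \ref{last} shows that ``nilpotent'' cannot be replaced by ``solvable'' in Theorem \ref{main}.

\section{Preliminaries}

\subsection{Equivalence Relations}
We use the standard theorems of descriptive set theory as in \cite{kechris}. A Borel equivalence relation is \emph{smooth} if it is Borel reducible to equality on $\R$, and \emph{hypersmooth} if it is the union of an increasing sequence of smooth relations. The latter is equivalent to being reducible to $E_1$, the relation of eventual agreement on $\R^{\mathbb{N}}$. It is \emph{essentially countable}, or \emph{essentially hyperfinite}, if it is reducible to a countable, or hyperfinite, Borel equivalence relation. We apply these adjectives to an action when they apply to its orbit equivalence relation.

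We say that an equivalence relation or action has \emph{property $(*)$} if the relation is a countable union of essentially countable Borel equivalence relations. Hypersmooth relations have property $(*)$, and the property passes to restrictions to Borel sets.

\begin{theorem}\label{KL}\emph{(Kechris--Louveau, \cite{kl})}
A hypersmooth equivalence relation is either essentially hyperfinite or bireducible with $E_1$, and $E_1$ is not essentially countable.
\end{theorem}

\begin{theorem}\label{sections}
Let a locally compact Polish group act in a Borel manner on a standard Borel space $X$.
\begin{itemize}
\item[(i)] \emph{(Kechris, \cite{sections})} The action is essentially countable.
\item[(ii)] \emph{(Cotton, \cite[Theorem 5.3]{cotton})} For each compact symmetric neighborhood $K$ of the identity, there is a Borel $M\subseteq X$ with $K\cdot M=X$ such that $y\notin K\cdot x$ for distinct $x,y\in M$.
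\end{itemize}
\end{theorem}

\subsection{LC Subgroups}\label{LCfacts}
Borel homomorphisms between Polish groups are continuous. With the Luzin--Suslin theorem, this shows that an LC subgroup has a unique locally compact Polish group topology giving its Borel sets, and that inclusions between LC subgroups are continuous. Topological terms applied to an LC group refer to this topology. By Pettis's theorem, a Borel subgroup of an LC group is either open and of countable index, or meager and of uncountable index.

If $G$ is the increasing union of LC subgroups $G_n$, we can recursively choose compact symmetric neighborhoods $K_n$ of the identity in $G_n$ with
\begin{equation}\label{exhaust}
K_1\subseteq K_2\subseteq\cdots\quad\text{and}\quad\textstyle\bigcup_nK_n=G.
\end{equation}
In particular, $G$ is also an increasing union of compactly generated LC subgroups. If some $G_n$ has countable index in $G$, then it is open in all later $G_m$, and declaring it open in $G$ shows that $G$ is LC.

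In a Polish group, the LC subgroups are exactly the continuous homomorphic images of locally compact Polish groups. So they are $\sigma$-compact, countable subgroups are LC, and the product of two LC subgroups which commute elementwise is LC. We will also use the converse to the existence of Haar measure.

\begin{theorem}\label{mackey}\emph{(Mackey, \cite[Theorem 7.1]{mackey})}
A standard Borel group with a nonzero $\sigma$-finite left invariant Borel measure is LC.
\end{theorem}

\section{Actions of unions of groups of polynomial growth}\label{markers}

In this section we prove Theorem \ref{growth}. Let $G=\bigcup_{j\geq1}G_j$ be as in that theorem, choose $K_j$ as in \eqref{exhaust}, and let $E$ be induced by a Borel action of $G$ on $X$. Put
$$\rho_j(x,y)=\min\{m\geq0:y\in K_j^m\cdot x\},$$
with $\min\emptyset=\infty$, and let $B_j(x,r)$ denote the closed $\rho_j$-ball. The $\rho_j$ are extended metrics which decrease with $j$, and $xEy$ holds exactly when some $\rho_j(x,y)$ is finite. Each $\rho_j$ is Borel, since $G_j$ acts continuously for some compatible Polish topology on $X$ \cite[Theorem 5.2.1]{bk}.

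\subsection{Marker Sets of Bounded Multiplicity}
Let $\mu_j$ be a right Haar measure on $G_j$. Polynomial growth, applied along the powers of $8$, gives an integer $D_j\geq1$ such that
\begin{equation}\label{doubling}
\mu_j(K_j^{8m})\leq D_j\,\mu_j(K_j^m)
\end{equation}
for infinitely many $m$. Having fixed all of the $D_j$, recursively choose
$$s_j=j+6\sum_{i<j}r_i\qquad\text{and}\qquad r_j=2m_j\geq 2s_jD_{j+1},$$
where $m_j$ satisfies \eqref{doubling}. Let $M_j$ be given by Theorem \ref{sections}(ii) for $K_j^{r_j}$.

If $g_1\cdot x,\ldots,g_l\cdot x$ are distinct points of $M_j$, then the sets $K_j^{m_j}g_i$ are disjoint. Comparing measures, we see that every $\rho_j$-ball meets $M_j$ in a finite set, and that
\begin{equation}\label{mult}
|M_j\cap B_j(x,3r_j)|\leq D_j\quad\text{for all }x\in X.
\end{equation}

\subsection{Choosing the Radii}
Fix a Borel linear order on $X$. We define maps $f_{n,j}:X\to X$ for $1\leq j\leq n+1$, by recursion on $n$ and, for each $n$, by downward recursion on $j$. Let $f_{n,n+1}$ be the identity. For $j\leq n$, say that $n$ is \emph{$j$-active} at $z\in M_j$ if $f_{n,j+1}$ is not constant on $M_j\cap B_j(z,6r_j)$. Let $t_{n,j}(z)$ be the number of $m\in[j,n)$ which are $j$-active at $z$, and put
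$$R_{n,j}(z)=r_j+2s_j\min\{t_{n,j}(z),D_{j+1}\}\in[r_j,2r_j].$$
Let $\pi_{n,j}(x)$ be the least $z\in M_j$ with $\rho_j(x,z)\leq R_{n,j}(z)$, and let $f_{n,j}=f_{n,j+1}\circ\pi_{n,j}$. These maps are Borel by the Luzin--Novikov theorem.

\begin{lemma}\label{count}
For all $j$ and $x$, there are at most $D_j$ values of $n\geq j$ for which $f_{n,j}$ is not constant on $B_j(x,s_j)$.
\end{lemma}

\begin{proof}
Fix $N$. We bound the number of such $n\leq N$ by downward induction on $j$, the case $j>N$ being vacuous. Since $B_j(z,6r_j)\subseteq B_{j+1}(z,s_{j+1})$, the inductive hypothesis shows that at most $D_{j+1}+1$ values of $n\in[j,N]$ are $j$-active at any $z\in M_j$. So for these $n$ we have $t_{n,j}(z)\leq D_{j+1}$, and the radii $R_{n,j}(z)$ differ pairwise by at least $2s_j$.

Suppose $f_{n,j}$ is not constant on $B_j(x,s_j)$. Then neither is $\pi_{n,j}$, so there are $z\in M_j$ and $y,y'\in B_j(x,s_j)$ with $\rho_j(y,z)\leq R_{n,j}(z)<\rho_j(y',z)$. Hence
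\begin{equation}\label{shell}
R_{n,j}(z)-s_j<\rho_j(x,z)\leq R_{n,j}(z)+s_j\leq3r_j.
\end{equation}
As $\pi_{n,j}$ maps $B_j(x,s_j)$ into $M_j\cap B_j(x,3r_j)\subseteq B_j(z,6r_j)$, the number $n$ is $j$-active at $z$. For each $z$, at most one $j$-active $n\leq N$ satisfies \eqref{shell}. Now apply \eqref{mult}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Let $xEy$, and take $j$ with $\rho_j(x,y)\leq j$. For $n\geq j$ we have
$$f_{n,1}=f_{n,j}\circ(\pi_{n,j-1}\circ\cdots\circ\pi_{n,1}).$$
The map in parentheses moves points a $\rho_j$-distance of at most $2\sum_{i<j}r_i$, so it sends both $x$ and $y$ into $B_j(x,s_j)$. By Lemma \ref{count}, $f_{n,1}(x)=f_{n,1}(y)$ for all but finitely many $n$. Since also $f_{n,1}(x)Ex$ for all $n$ and $x$, the relation $E$ is the increasing union of the smooth relations $\{(x,y):\forall n\geq m\ f_{n,1}(x)=f_{n,1}(y)\}$.
\end{proof}

\section{Translation actions and Baire category}\label{category}

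\subsection{Local Orbits}
Let $P$ be an abelian Polish group. Fix a compatible invariant metric, which is necessarily complete, and write $|g|$ for the distance from $g$ to $0$. Let $A\subseteq P$ be symmetric with $0\in A$. A \emph{$\delta$-walk} in $A$ is a finite sequence from $A$ all of whose partial sums have norm less than $\delta$. Let $[A]_\delta$ be the closure of the set of sums of $\delta$-walks in $A$. It is symmetric and contains every $a\in A$ with $|a|<\delta$. Moreover,
\begin{equation}\label{walks}
[A]_r+[A]_s\subseteq[A]_{r+s}\qquad\text{and}\qquad\big[[A]_r\big]_s\subseteq[A]_{r+s}.
\end{equation}
The first inclusion follows by concatenating walks. For the second, approximate each step of an $s$-walk in $[A]_r$ by the sum of an $r$-walk in $A$, closely enough that the partial sums still have norm less than $s$, and then concatenate.

\begin{lemma}\label{cover}
Let $G$ be a $\sigma$-compact subgroup of $P$ whose translation action has property $(*)$. Then $G$ is a countable union of nonempty sets $S$ such that, for some $\epsilon>0$ depending on $S$, the set $[S-S]_\epsilon$ is a compact subset of $G$.
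\end{lemma}

\begin{proof}
Write the coset relation as $\bigcup_nF_n$. By the Feldman--Moore theorem, there are Borel maps $\phi_n$ reducing $F_n$ to the orbit relation of a Borel action of a countable group $\Gamma_n$ on a Polish space. Let $D\subseteq P$ be a dense $G_\delta$ set on which every $\phi_n$ is continuous.

For $g\in G$, the Borel sets $\{x:\phi_n(x+g)=\gamma\cdot\phi_n(x)\}$, where $n\in\mathbb{N}$ and $\gamma\in\Gamma_n$, cover $P$. One of them is comeager in an open ball $B(u,3\delta)$, with $\delta$ rational and $u$ in a fixed countable dense set. So $G$ is a countable union of sets $S$ on each of which the same $(n,\gamma,u,\delta)$ works and which have diameter less than $\delta$.

Fix such an $S$, let $A=S-S$, and take $v\in u+S$. For $g,h\in S$ we have $\phi_n(x+g)=\phi_n(x+h)$ for comeager many $x\in B(u,3\delta)$. Thus for every $a\in A$,
$$\phi_n(y+a)=\phi_n(y)\quad\text{for comeager many }y\in B(v,2\delta).$$
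It follows that if $b$ is the sum of a $\delta$-walk in $A$, then $\phi_n(y+b)=\phi_n(y)$ for comeager many $y\in B(v,\delta)$. Let $b$ be a limit of such sums $b_i$. Choose $y$ so that $y+b$ and all $y+b_i$ lie in $D$ and $\phi_n(y+b_i)=\phi_n(y)$ for all $i$. Then $\phi_n(y+b)=\phi_n(y)$, and so $b\in G$. Hence $[A]_\delta\subseteq G$.

The closed set $[A]_\delta$ is therefore $\sigma$-compact. By the Baire category theorem, it has a nonempty relatively open subset with compact closure. This subset contains the sum $b$ of a $\delta$-walk. For small enough $\epsilon<\delta-|b|$ it also contains $b+[A]_\epsilon$, so $[A]_\epsilon$ is compact.
\end{proof}

\subsection{Essential Countability}
The next argument is modeled on the usual proof that $E_1$ is not essentially countable. It does not need commutativity.

\begin{lemma}\label{notcountable}
If a subgroup $G$ of a Polish group $P$ is ind-LC but not LC, then its action on $P$ by left translation is not essentially countable.
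\end{lemma}

\begin{proof}
Take $G_n$ and $K_n$ as in \eqref{exhaust}. No $G_n$ has countable index in $G$, so each $G_n$ is meager in some $G_m$. Suppose $\phi$ is a Borel reduction to a countable Borel equivalence relation on a Polish space, and let $\phi$ be continuous on the intersection $D$ of dense open sets $O_n$.

Call $x\in P$ \emph{$m$-recurrent} if $\{g\in G_m:\phi(gx)=\phi(x)\}$ is nonmeager in every neighborhood of the identity of $G_m$. For any $x$, the Borel map $g\mapsto\phi(gx)$ has countable range, so $hx$ is $m$-recurrent for comeager many $h\in G_m$. By the Kuratowski--Ulam theorem, the Borel set $C_0$ of points of $D$ which are $m$-recurrent for all $m$ is comeager. So are the sets
$$C_{k+1}=\{x\in C_k:\text{for all }m,\ gx\in C_k\text{ for comeager many }g\in G_m\}.$$
Let $C=\bigcap_kC_k$. If $x\in C$, then $gx\in C$ for comeager many $g$ in each $G_m$.

Start with $x_1\in C$ and $U_1=P$. Suppose we have $x_n\in C$ with $\phi(x_n)=\phi(x_1)$, and an open set $U_n\ni x_n$. Take $m$ with $G_n$ meager in $G_m$. The set of $g\in G_m$ with $gx_n\in K_nx_1$ lies in a coset of $G_n$, so it is meager. By recurrence there is $x_{n+1}\in (C\cap U_n)\setminus K_nx_1$ with $\phi(x_{n+1})=\phi(x_1)$. Let $U_{n+1}\ni x_{n+1}$ be open, of diameter less than $2^{-n}$ in a complete metric, and with closure contained in $(U_n\cap O_n)\setminus K_nx_1$. Then $x=\lim x_n$ lies in $D$, so $\phi(x)=\phi(x_1)$. But $x\notin Gx_1$, a contradiction.
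\end{proof}

\section{From compact local orbits to LC subgroups}\label{hilbert}

Throughout this section, $P$ is an abelian Polish group and $A\subseteq P$ is symmetric with $0\in A$. We write $B_r=[A]_r$, and $\langle\,\cdot\,\rangle$ for the subgroup generated by a set. Our goal is the following.

\begin{theorem}\label{fifth}
If $B_\delta$ is compact, then some LC subgroup of $P$ contained in $\langle B_\delta\rangle$ contains all sufficiently small elements of $A$.
\end{theorem}

The difficulty is that $B_\delta$ is not known to be a local group. An element of very small norm may be reached only by a walk which travels almost a distance $\delta$, so adding small elements could lead outside $B_\delta$. We first factor out the small subgroups, and then show that what remains is finite dimensional.

\subsection{Small Subgroups}

\begin{lemma}\label{character}
Let $K\subseteq P$ be compact and let $\epsilon>0$. There is $\eta\in(0,\epsilon)$ such that every compact subgroup $M\subseteq K$ with an element of norm greater than $\epsilon$ has a nontrivial character $\chi$ satisfying $|\chi(x)-1|\leq|x|/\eta$ for all $x\in M$.
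\end{lemma}

\begin{proof}
We use Bogolyubov's convolution argument. Cover $K$ by $q$ sets of diameter less than $\epsilon/12$, and let $\eta=\epsilon/(48q^2)$. The ball of radius $\epsilon/12$ in $M$ has normalized Haar measure at least $1/q$. On $M$, let $f(x)=\max\{0,1-3|x|/\epsilon\}$ and $h=f*f*f$. Since $f\geq1/2$ on the ball of radius $\epsilon/6$, we have $h(0)\geq1/(8q^2)$. If $g\in M$ and $|g|>\epsilon$, then $h(g)=0$. By Fourier inversion and Parseval's identity,
$$\frac1{8q^2}\leq h(0)-h(g)=\sum_{\chi\neq1}\hat f(\chi)^3(1-\chi(g))\leq2\max_{\chi\neq1}|\hat f(\chi)|.$$
Choose $\chi\neq1$ with $|\hat f(\chi)|\geq1/(16q^2)$. This character works, since
$$|\chi(x)-1|\,|\hat f(\chi)|\leq\sup_y|f(y+x)-f(y)|\leq3|x|/\epsilon.\qedhere$$
\end{proof}

\begin{lemma}\label{trap}
Suppose $B_\delta$ is compact. There are $\eta>0$ and a compact subgroup $N\subseteq B_\delta$, all of whose elements have norm at most $\delta/8$, with the following property: if $c\in B_{\delta/2}$ and every multiple of $c$ is within $\eta/2$ of $N$, then $c\in N$.
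\end{lemma}

\begin{proof}
Let $\eta$ be given by Lemma \ref{character} for $K=B_\delta$ and $\epsilon=\delta/8$. Call a sequence $c_1,\ldots,c_m$ from $B_{\delta/2}$ a \emph{tower} if every multiple of each $c_i$ is within $\eta$ of $M_{i-1}$, where $M_i$ denotes the closure of $\langle c_1,\ldots,c_i\rangle$ and $M_0=\{0\}$.

We claim that the groups $M_i$ of a tower lie in the closed ball of radius $\epsilon$. Suppose $M_i$ is the first which does not. Its elements have norm at most $\epsilon+\eta<\delta/2$, so every finite sequence from $\{\pm c_1,\ldots,\pm c_i\}$ is a $\delta/2$-walk. By \eqref{walks}, $M_i\subseteq B_\delta$. Let $\chi$ be the character of $M_i$ given by Lemma \ref{character}. If $l\leq i$ and $\chi$ is trivial on $M_{l-1}$, then $|\chi(c_l)^k-1|\leq1$ for all $k\in\Z$, which forces $\chi(c_l)=1$. By induction $\chi$ is trivial, a contradiction.

The same reasoning now shows that the groups of all towers lie in $B_\delta$. They form a directed family, since a concatenation of towers is a tower. Let $N$ be the closure of their union. By compactness, the last group of some tower is $\eta/2$-dense in $N$. An element $c$ as in the statement can be appended to that tower, so $c\in N$.
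\end{proof}

\subsection{One-parameter Subgroups}

\begin{lemma}\label{nss}
Suppose $B_\delta$ is compact and, for some $\eta>0$, every nonzero element of $B_\delta$ has a multiple of norm greater than $\eta$. Then there are a finite dimensional real vector space $V$ and a continuous homomorphism $e:V\to P$ whose image lies in $\langle B_\delta\rangle$ and contains all sufficiently small elements of $A$.
\end{lemma}

\begin{proof}
We may assume $\eta<\delta/2$. For $b\in B_\delta$, let the \emph{escape time} $\tau(b)$ be the least $k\geq1$ with $|kb|>\eta$, where $\tau(0)=\infty$. The sets $\{b\in B_\delta:\tau(b)>m\}$ are compact and decrease to $\{0\}$. Together with $|kb|\leq k|b|$, this shows that for $b\in B_\delta$,
\begin{equation}\label{escape}
\tau(b)\to\infty\quad\text{if and only if}\quad b\to0.
\end{equation}

Let $V$ be the set of continuous homomorphisms $X:\R\to P$ for which there is $r<\delta/2$ with $X(t)\in B_r$ for all sufficiently small $t$. Define addition pointwise, and let $(\lambda X)(t)=X(\lambda t)$. For any $s>0$, the sum of a fixed number of sufficiently small elements of $B_r$ lies in $[B_r]_s\subseteq B_{r+s}$. So $V$ is a vector space. The invariant metric given by $\|X\|=\sup_{|t|\leq1}|X(t)|$ makes it a Hausdorff topological vector space, since $\|\lambda X\|\leq\|X\|$ for $|\lambda|\leq1$ and $\|\lambda X\|\to0$ as $\lambda\to0$.

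\smallskip
\textit{Claim 1: $V$ is finite dimensional.}

Let $\|X\|\leq\eta$ and $|t|\leq1$. For large $k$, the element $X(t)=kX(t/k)$ is the sum of a $\delta/2$-walk in $B_{\delta/2}$, so it lies in $B_\delta$. Also $\tau(X(t))>m$ whenever $m|t|\leq1$. By \eqref{escape}, the family $\{X:\|X\|\leq\eta\}$ is equicontinuous. By the Arzel\`a--Ascoli theorem it is a totally bounded neighborhood of $0$ in $V$, and the claim follows from Riesz's theorem.

\smallskip
Let $e(X)=X(1)$. The kernel of $e$ is a closed subgroup of $V$ containing no line, so it is discrete. Using a basis of $V$ and the observation above about sums of small elements, choose $r<\delta/2$ and a compact symmetric neighborhood $O$ of $0$ in $V$ with $e(O)\subseteq B_r$ and $O\cap\ker e=\{0\}$. Since $O$ generates $V$, we have $e(V)\subseteq\langle B_\delta\rangle$. Fix $s>0$ with $r+2s<\delta/2$.

\smallskip
\textit{Claim 2: All sufficiently small elements of $A$ lie in $e(O)$.}

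Suppose instead that $a_n\in A\setminus e(O)$ and $a_n\to0$, with $|a_n|<s$. The compact set $a_n-e(O)\subseteq B_{r+s}$ omits $0$, so $\tau$ is bounded on it. Choose $X_n\in O$ so that $b_n=a_n-e(X_n)$ has the largest possible escape time $k_n$. Then $k_n\geq\tau(a_n)\to\infty$, so $b_n\to0$. Hence $e(X_n)\to0$, and therefore $X_n\to0$.

For $0<|j|<k_n$, the element $jb_n$ lies in $[B_{r+s}]_{\delta/2}\subseteq B_\delta$, and $\tau(jb_n)\geq k_n/|j|$. By \eqref{escape},
\begin{equation}\label{equi}
\lim_{\theta\to0}\ \sup\{|jb_n|:n\in\mathbb{N},\ |j|\leq\theta k_n\}=0.
\end{equation}
Let $Y_n(t)=\lfloor tk_n\rfloor b_n$. For fixed $t$ these points lie in a finite sum of copies of $B_\delta$, so we may pass to a subsequence along which $Y_n$ converges at every rational. By \eqref{equi}, $Y_n$ then converges uniformly on bounded sets to a continuous function $Y$. It is a homomorphism, because $Y_n(t+t')-Y_n(t)-Y_n(t')\in\{0,b_n\}$. For small $t$, \eqref{equi} also gives $Y(t)\in[B_{r+s}]_s\subseteq B_{r+2s}$. Thus $Y\in V$.

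For large $n$ we have $X_n+k_n^{-1}Y\in O$. Let $b_n'=a_n-e(X_n+k_n^{-1}Y)$. For $1\leq j\leq k_n$,
$$jb_n'=Y_n(j/k_n)-Y(j/k_n),$$
and this tends to $0$ uniformly in $j$. So $\tau(b_n')>k_n$ for large $n$, contrary to the choice of $X_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fifth}]
Take $N$ and $\eta$ from Lemma \ref{trap}. Give $P/N$ the quotient metric, and let $A'$ be the image of $A$. A $\delta/4$-walk in $A'$ lifts to a $\delta/2$-walk in $A$, since the elements of $N$ have norm at most $\delta/8$. So $[A']_{\delta/4}$ lies in the image of the compact set $B_{\delta/2}$. It is therefore compact, and each of its nonzero elements has a multiple of norm greater than $\eta/2$.

Apply Lemma \ref{nss} to obtain $e:V\to P/N$, and let $L\subseteq P$ be the preimage of $e(V)$. Then $L\subseteq\langle B_\delta\rangle$, and $L$ contains all sufficiently small elements of $A$. Finally, $L$ is a continuous image of the Polish group $\{(X,p)\in V\times P:e(X)=p+N\}$. This group is locally compact, since its quotient by the compact subgroup $\{0\}\times N$ is $V$.
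\end{proof}

\begin{corollary}\label{abelian}
If $G$ is a $\sigma$-compact subgroup of an abelian Polish group and its translation action has property $(*)$, then $G$ is ind-LC.
\end{corollary}

\begin{proof}
Let $S$ be one of the sets in Lemma \ref{cover}. By Theorem \ref{fifth}, there is an LC subgroup $L\subseteq G$ such that every subset of $S$ of small enough diameter lies in one coset of $L$. So $G$ is a countable union of cosets $g_i+L_i$ of LC subgroups $L_i\subseteq G$. It is then the increasing union of the LC subgroups $\sum_{i\leq n}(\Z g_i+L_i)$.
\end{proof}

\section{Central extensions}\label{central}

In this section $P$ is any Polish group, $Z$ is a closed central subgroup, and $\pi:P\to P/Z$ is the quotient map.

\begin{lemma}\label{extension}
Let $H$ and $H'$ be Borel subgroups of $P$.
\begin{itemize}
\item[(i)] If $H\cap Z$ and $\pi(H)$ are LC, then $H$ is LC.
\item[(ii)] If $H$ and $H'$ are LC, then $HH'\cap Z$ is an LC subgroup.
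\end{itemize}
\end{lemma}

\begin{proof}
(i) The fibers of $\pi\upharpoonright H$ are $\sigma$-compact, so the Arsenin--Kunugui theorem gives a Borel section $s:\pi(H)\to H$. Identify $\pi(H)\times(H\cap Z)$ with $H$ by $(q,z)\mapsto s(q)z$. Left multiplication by $h\in H$ translates $q$ by $\pi(h)$, and translates $z$ by an element depending only on $h$ and $q$. So it preserves the product of left Haar measures, and Theorem \ref{mackey} applies.

(ii) The group $\{(h,h')\in H\times H':\pi(h)=\pi(h')\}$ is closed in $H\times H'$. As $Z$ is central, $(h,h')\mapsto h^{-1}h'$ is a continuous homomorphism on it, with image $HH'\cap Z$.
\end{proof}

For the rest of the section, let $G\subseteq P$ be a $\sigma$-compact subgroup such that $G\cap Z$ is the increasing union of LC subgroups $Z_n$. The next proof is a version of Weil's group chunk argument.

\begin{lemma}\label{locallift}
For every LC subgroup $Q\subseteq\pi(G)$, there is an LC subgroup $H\subseteq G$ such that $\pi(H)$ is an open subgroup of $Q$.
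\end{lemma}

\begin{proof}
As above, there is a Borel section $s:Q\to G$. For $u,v\in Q$ we have $s(u)s(v)s(uv)^{-1}\in\bigcup_nZ_n$. So there are $n$ and nonempty open $U,V\subseteq Q$ such that $s(u)s(v)\equiv s(uv)$ for comeager many $(u,v)\in U\times V$, where $\equiv$ denotes congruence modulo $Z_n$. After shrinking $U$, choose a nonempty open $W\subseteq Q$ with $U^{-1}W\subseteq V$. Consider the Borel set
$$T_0=\{g\in G\cap\pi^{-1}(Q):g\,s(w)\equiv s(\pi(g)w)\text{ for comeager many }w\in W\}.$$
Each nonempty fiber of $\pi\upharpoonright T_0$ is a single coset of $Z_n$, and the fiber over the identity is $Z_n$.

Let $U'$ be the comeager set of $u\in U$ such that $s(u)s(v)\equiv s(uv)$ for comeager many $v\in V$. If $u,u'\in U'$, then writing $w=u'v$ shows that $s(u)s(u')^{-1}\in T_0$. By Pettis's theorem, $\pi(T_0)$ is a neighborhood of the identity. Choose a symmetric open neighborhood $\Omega$ of the identity such that $\Omega^4\subseteq\pi(T_0)$ and $W\cap p^{-1}W\neq\emptyset$ for all $p\in\Omega^2$.

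Suppose $g,g'\in T_0$ lie over $p,p'\in\Omega^2$, and take $g''\in T_0$ over $pp'$. For comeager many $w\in W\cap p'^{-1}W$,
$$gg's(w)\equiv g\,s(p'w)\equiv s(pp'w)\equiv g''s(w).$$
So $gg'\in T_0$. Taking $p'=p^{-1}$ shows that $g^{-1}\in T_0$ as well.

Let $T=T_0\cap\pi^{-1}(\Omega)$, which is symmetric, and let $H=\langle T\rangle$. Choose a countable $\Delta\subseteq T^2$ with $\pi(\Delta)$ dense in $\Omega^2$. Given $g\in T^2$, there is $d\in\Delta$ with $\pi(d^{-1}g)\in\Omega$, and then $d^{-1}g\in T$ by the previous paragraph. So $T^2\subseteq\Delta T$, and by induction $H=\langle\Delta\rangle T$. It follows that $H$ is Borel and that $Z_n$ has countable index in $H\cap Z$, whence $H\cap Z$ is LC. Since $\pi(H)=\langle\Omega\rangle$ is open in $Q$, Lemma \ref{extension}(i) shows that $H$ is LC.
\end{proof}

\begin{lemma}\label{lift}
For every compactly generated LC subgroup $Q\subseteq\pi(G)$, there is an LC subgroup $L\subseteq G$ with $\pi(L)=Q$.
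\end{lemma}

\begin{proof}
Take $H$ from Lemma \ref{locallift}. Since $\pi(H)$ is open, there is a finite symmetric $F\subseteq G$ such that $\pi(H)$ and $\pi(F)$ generate $Q$. Let $Z'$ be the product of the groups $H(gHg^{-1})\cap Z$ for $g\in F$, and let $J=HZ'$. This is LC by Lemma \ref{extension}(ii).

For $g\in F$, every element of $J$ which lies over the open subgroup $\pi(H)\cap\pi(gHg^{-1})$ belongs to $gJg^{-1}=gHg^{-1}Z'$. So $J\cap gJg^{-1}$ has countable index in $J$, and $Jg$ is covered by countably many left cosets of $J$. By induction on word length, $J$ has countable index in $L=\langle J\cup F\rangle$. Thus $L$ is Borel. Also $L\cap Z$ is LC, being the product of the LC group $J\cap Z$ and a countable central group. Since $\pi(L)=Q$, Lemma \ref{extension}(i) applies.
\end{proof}

\begin{proposition}\label{centralprop}
If $\pi(G)$ is ind-LC, then so is $G$.
\end{proposition}

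\begin{proof}
Write $\pi(G)$ as an increasing union of compactly generated LC subgroups $Q_n$, $n\geq1$, and lift them to $L_n$ by Lemma \ref{lift}. Let $G_0$ be trivial, and let
$$G_n=L_n\,(L_nG_{n-1}\cap Z)\,Z_n.$$
Inductively, $G_n$ is LC by Lemma \ref{extension}(ii), and $\pi(G_n)=Q_n$. If $g\in G_{n-1}$, choose $l\in L_n$ with $\pi(l)=\pi(g)$. Then $l^{-1}g\in L_nG_{n-1}\cap Z$, so $g\in G_n$. The increasing union $\bigcup_nG_n$ contains $G\cap Z$ and maps onto $\pi(G)$, so it equals $G$.
\end{proof}

\section{Proof of the Main Results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Nilpotent locally compact groups have polynomial growth by a theorem of Guivarc'h \cite{guivarch}. So if $G$ is ind-LC, all of its Borel actions are hypersmooth by Theorem \ref{growth}. Part (i) now follows from Theorems \ref{sections}(i) and \ref{KL}, and part (ii) from Lemma \ref{notcountable} and Theorem \ref{KL}.

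For part (iii) we may replace $P$ by the closure of $G$, which is nilpotent of the same class. The abelian case is then Corollary \ref{abelian}. In general, assume that every Borel action of $G$ has property $(*)$. We show that $G$ is ind-LC by induction on the class. Let $Z$ be the center of $P$ and let $\pi:P\to P/Z$ be the quotient map. The coset relation of $G\cap Z$ on $Z$ is the restriction of the coset relation of $G$ on $P$, so $G\cap Z$ is ind-LC by Corollary \ref{abelian}. The group $\pi(G)$ is $\sigma$-compact and of smaller class, and each of its Borel actions gives a Borel action of $G$ with the same orbits. So $\pi(G)$ is ind-LC by induction, and $G$ is ind-LC by Proposition \ref{centralprop}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A locally compact abelian Polish group has an open subgroup $\R^d\times K$ with $K$ compact, so it is a continuous image of $\R^d\times\Z^{<\omega}\times K$. Hence an abelian ind-LC group is an image of a sum of the stated form. Conversely, the images of the finite subsums are LC. So the first statement follows from Theorem \ref{main}. In a Hausdorff topological vector space, compact subgroups are trivial and continuous homomorphisms from $\R$ are linear. This gives the second statement.
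\end{proof}

\section{A Metabelian Example and Weiss's Question}\label{last}

The characterization in Theorem \ref{main} does not extend to solvable groups.

\begin{proposition}
There is a metabelian $\sigma$-compact subgroup of a Polish group which is not ind-LC, but all of whose Borel actions are hypersmooth.
\end{proposition}

\begin{proof}
Let $K_m=\{x\in\T^{\Z}:x(i)=0\text{ for }i<-m\}$ and $K=K_0$. Let
$$G=\Big(\bigcup_mK_m\Big)\rtimes\langle t\rangle\subseteq\T^{\Z}\rtimes\Z,$$
where $t$ is the shift with $tKt^{-1}\subseteq K$. Suppose $G$ is an increasing union of LC subgroups. By Baire category, one of them meets $K$ in an open subgroup, and so contains the connected group $K$. A later one also contains $t$, so $G$ is LC. But $G$ is a countable union of cosets of the groups $K_m$. These have uncountable index and so are meager, a contradiction.

Now let $G$ act in a Borel manner on $X$. Since $K$ is compact, the orbit space $X/K$ is standard Borel. Since $tK\subseteq Kt$, the formula $f(K\cdot x)=Kt\cdot x$ defines a Borel map on $X/K$. The elements of $G$ are the products $t^{-a}kt^b$ with $a,b\geq0$ and $k\in K$. So $y\in G\cdot x$ exactly when $f^a(K\cdot y)=f^b(K\cdot x)$ for some $a,b\geq0$. This is the tail equivalence relation of a Borel map, which is hypersmooth by \cite[Theorem 8.1]{djk}.
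\end{proof}

Our methods do not settle Weiss's question or its analogue for locally compact groups. The proof of Theorem \ref{growth} depends on the bounds $D_j$ being fixed before the scales $r_j$ are chosen, and amenability alone does not supply such bounds. The natural conjecture is that Theorem \ref{growth} remains true with ``amenable'' in place of ``of polynomial growth.''

\end{document}
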